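\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\def\y{\mathbf{y}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\G{\Gamma_p}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\newcounter{remark}
\newcommand{\remark}{\refstepcounter{remark}\par\smallskip\noindent\textbf{Remark \theremark.}\ }

\title{Polynomial interpolation and Swisher's Dwork-type supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A truncated hypergeometric series seldom has a closed form, but it may satisfy a congruence modulo a high power of a prime. The best known examples are the thirteen supercongruences found by Van Hamme in 1997. In 2015 Swisher conjectured that they are the first members of infinite towers, which relate the sum cut off at level $p^r$ to the sum cut off at level $p^{r-1}$ or $p^{r-2}$, with moduli as large as $p^{6r}$. For general $r$ the methods used so far stop at the modulus $p^{3r}$. We prove the towers (A.3), (C.3), (D.3), (G.3), (H.3), (J.3) and (K.3) with the predicted moduli $p^{5r}$, $p^{4r}$, $p^{6r}$, $p^{4r}$, $p^{3r}$, $p^{4r}$ and $p^{4r}$, together with their two-step counterparts for the other residue classes of primes. The main tool is an interpolation theorem which converts a terminating summation formula into a whole tower of congruences. For primes $p\equiv3\pmod4$ it shows that a single step of the towers (A.3) and (H.3) replaces the series by a polynomial perturbation of itself.
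\end{abstract}

\section{Introduction and preliminaries}

Write $(a)_k=a(a+1)\cdots(a+k-1)$, $h_k(\alpha)=(\alpha)_k/k!$ and $h_k=h_k(1/2)$. If the terms of the hypergeometric series $\sum_k h_k(\alpha)^dz^k$ are multiplied by the values of a fixed polynomial, the result is called a \emph{polynomial perturbation} of that series \cite{Karp}. We study the following partial sums of such series, each taken over $0\le k\le n$:
\begin{align*}
A(n)&=\sum(-1)^k(4k+1)h_k^5, & \tilde A(n)&=\sum(-1)^k(4k+1)(8k^2+4k+1)h_k^5,\\
B_\alpha(n)&=\sum(-1)^k(2k+\alpha)h_k(\alpha)^3, & C_\alpha(n)&=\sum(2k+\alpha)h_k(\alpha)^4,\\
H(n)&=\sum h_k^3, & \tilde H(n)&=\sum(4k+1)h_k^3,\\
J(n)&=\sum(6k+1)4^{-k}h_k^3, & K(n)&=\sum(42k+5)64^{-k}h_k^3,\\
D(n)&=\sum(6k+1)h_k(1/3)^6. &&
\end{align*}
The letters follow Van Hamme \cite{VanHamme}. Up to constant factors, his series (B), (E), (F) are $B_{1/2}$, $B_{1/3}$, $B_{1/4}$, and his series (C), (G) are $C_{1/2}$, $C_{1/4}$. The sums with a tilde are auxiliary.

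Throughout, $p\ge5$ is a prime, $\ord$ is the $p$-adic valuation, and a congruence modulo $M$ means that the difference lies in $M\Z_p$. For $x\in\Z_p$ we denote by $\langle x\rangle$ its residue in $\{0,\ldots,p-1\}$. Morita's gamma function \cite[Chapter~7]{Robert} is the continuous function on $\Z_p$ with $\G(0)=1$ for which $\G(x+1)/\G(x)$ equals $-x$ if $p\nmid x$ and $-1$ if $p\mid x$. It satisfies
\begin{equation}\label{eq:reflection}
\G(1)=-1,\qquad \G(x)\G(1-x)=(-1)^{\langle-x\rangle+1}.
\end{equation}
The letter $\alpha$ always stands for a rational number in $(0,1)$ whose denominator is prime to $p$. Given a power $q>1$ of $p$, we define $m$ and $\alpha^*\in(0,1)\cap\Z_p$ by
\begin{equation}\label{eq:dash}
\alpha+m=q\alpha^*,\qquad m\in\{0,\ldots,q-1\}.
\end{equation}
The same rule defines $\xi^*$ for any $\xi\in\Z_p$, and $1^*=1$. We take $q=p$ unless another value is specified.

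Van Hamme conjectured thirteen congruences, labelled (A.2)--(M.2), for sums cut off below $p$. A typical one is
$$
K\Big(\frac{p-1}{2}\Big)\equiv5(-1)^{(p-1)/2}p\pmod{p^4}.
$$
Their proofs took almost twenty years. Among the contributions are those of McCarthy and Osburn \cite{MO}, Zudilin \cite{Zudilin}, Long \cite{Long}, Long and Ramakrishna \cite{LR} and Swisher \cite{Swisher}. The congruence just displayed was the last one, settled by Osburn and Zudilin \cite{OZ}. More recently, Beukers \cite{Beukers} has explained many congruences of this kind modulo $p^3$ by means of modular forms.

In the same paper \cite{Swisher}, Swisher conjectured that Van Hamme's congruences are the cases $r=1$ of statements valid for all $r$, which she labelled (A.3), (B.3) and so on. Two of them are
\begin{align*}
C_{1/2}\Big(\frac{p^r-1}{2}\Big)&\equiv p\,C_{1/2}\Big(\frac{p^{r-1}-1}{2}\Big)\pmod{p^{4r}},\\
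D\Big(\frac{p^r-1}{3}\Big)&\equiv-p\,\G(1/3)^9D\Big(\frac{p^{r-1}-1}{3}\Big)\pmod{p^{6r}}\quad\text{if }p\equiv1\pmod3.
\end{align*}
They resemble the congruences of Dwork \cite{Dwork}, whose modulus, however, is only $p^r$. The first method able to handle general $r$ was the creative microscoping of Guo and Zudilin, which passes through $q$-analogues. It gave (C.3) and (J.3) modulo $p^{3r}$ instead of $p^{4r}$ \cite{Guo}. It also gave (B.3), (L.3) and parts of (E.3) and (F.3), where the predicted modulus is $p^{3r}$ \cite{GZ}. Other work on these sums concerns small $r$, or moduli with smaller exponents; see \cite{WangNi} for a recent result modulo $p^{r+3}$. As far as we know, (A.3), (C.3), (D.3), (G.3), (H.3), (J.3) and (K.3) have all remained open.

Our goal is to prove these seven towers. The idea comes from Karp's treatment of the Miller--Paris transformations and of Clausen's identity \cite{Karp}. There a quantity is first shown to be a polynomial of bounded degree, and is then identified from its values at nodes where a series terminates. We perturb the parameters of the two truncated sums which are to be compared, and clear denominators. Modulo $p^d$, the difference becomes a polynomial of degree less than $d(N+1)$, where $N$ is the cut-off of the shorter sum and $d$ is the number of upper parameters. Each upper parameter supplies $N+1$ nodes at which both sums terminate and the difference vanishes. The congruence is then read off from the remainder term of the interpolation formula. As in \cite{Karp}, the perturbing polynomials on the two sides need not be the same, and this is how $\tilde A$ and $\tilde H$ arise.

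Several ingredients have a history in the study of supercongruences. For $r=1$, perturbations of classical summation formulas were used in \cite{MO,Long,LR}, and vanishing along several hyperplanes is the basis of the local-global theorem of Pan, Tauraso and Wang \cite{PTW}. The use of many terminating values of one parameter to reach general $r$ is due, in the $q$-setting, to Guo \cite{Guo} and to Guo and Zudilin \cite{GZ}. What we add is an argument which exploits all upper parameters at once for every $r$, and which allows the ratio of the two sums to be a product of values of $\G$.

Section~2 contains the interpolation theorem. In Section~3 we apply it to the formulas of Dougall, Dixon, Whipple, and Gessel and Stanton. This gives Theorem~\ref{th:main}, of which Swisher's towers are special cases (Corollary~\ref{cr:Swisher}). Section~4 describes what we have not proved.

\section{An interpolation theorem for truncated series}

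Let $\Z_p\langle\y\rangle$ be the ring of power series in $\y=(y_1,\ldots,y_\rho)$ over $\Z_p$ whose coefficients tend to zero. Its elements are continuous functions on $\Z_p^\rho$. We use interpolation in the following form.

\begin{lemma}\label{lm:interpolation}
Suppose that $\Phi(w)=\sum_\nu c_\nu w^\nu\in\Z_p\langle w\rangle$ vanishes at distinct points $w_1,\ldots,w_M\in\Z_p$, and that $p^d\mid c_\nu$ for all $\nu\ge M$. Then $\Phi(0)\equiv0\pmod{p^dw_1\cdots w_M}$.
\end{lemma}

\begin{proof}
Divide each monomial by the monic polynomial $\Pi(w)=\prod_i(w-w_i)$. This gives $\Phi=\Pi\Psi+R$ with $\deg R<M$. Only the monomials with $\nu\ge M$ contribute to $\Psi$, so $\Psi\in p^d\Z_p\langle w\rangle$. The polynomial $R$ interpolates $\Phi$ at the $M$ nodes and is therefore zero. Put $w=0$.
\end{proof}

\subsection{Perturbed Pochhammer symbols}

For $s\ge0$, let $\OO_s$ be the subring of $\Z_p\langle\y\rangle$ in which every coefficient of total degree $\nu$ is divisible by $p^{\min(\nu,s)}$. We allow $s=\infty$, so that $\OO_\infty=\Z_p[[p\y]]$. These rings are preserved by linear substitutions with coefficients in $\Z_p$.

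\begin{lemma}\label{lm:gamma}
Let $x\in\Z_p$. Then $\G(x+pw)=\G(x)\exp L_x(w)$ for $w\in\Z_p$, where $L_x\in\OO_{p-2}$ and $L_x(0)=0$. The series $L_0$ is odd. The functions $\G(x+pw)^{\pm1}$ and $(2^{p-1})^{\pm w}$ belong to $\OO_{p-2}$.
\end{lemma}

\begin{proof}
Let $u$ run over the $p-1$ units among $x,\ldots,x+p-1$. For an integer $w\ge0$ we have $\G(x+pw)/\G(x)=\prod_{0\le j<w}\pi(j)$, where $\pi(j)=-\prod_u(u+pj)$. By Wilson's theorem $\pi(0)\equiv1\pmod p$. Taking logarithms, we get
$$
L_x(w)=w\log\pi(0)+\sum_{i\ge1}\frac{(-1)^{i-1}p^i}{i}\Big(\sum_uu^{-i}\Big)\sigma_i(w),\qquad \sigma_i(w)=\sum_{0\le j<w}j^i.
$$
The polynomial $\sigma_i$ is integer-valued of degree $i+1$, so $(i+1)!\,\sigma_i\in w\Z[w]$. If $i\le p-2$, then $p\mid\sum_uu^{-i}$, and the $i$-th term lies in $pw\Z_p[pw]$. If $i\ge p-1$, the coefficients of the $i$-th term have valuation at least $i-\ord i-\ord(i+1)!$. This number equals $p-2$ for $i=p-1$ and $i=p$. For $i>p$ it is at least $i-\log_pi-i/(p-1)>p-2$, and it tends to infinity. Hence
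$$
L_x=L'+p^{p-2}L'',\qquad L'\in pw\Z_p[pw],\quad L''\in w\Z_p\langle w\rangle.
$$
The coefficient of $w^\nu$ in $\exp(\pm L')$ has valuation at least $\nu-\ord\nu!\ge\min(\nu,p-1)$. Thus $\exp(\pm L_x)\in\OO_{p-2}$, and the formula extends to all $w\in\Z_p$ by continuity. The same estimate applies to $\exp(\pm w\log2^{p-1})$. Finally, \eqref{eq:reflection} gives $\G(pw)\G(-pw)=1$, so $L_0$ is odd.
\end{proof}

We shall also separate the multiples of $p$ in a Pochhammer symbol from its other factors. For $\xi,\ell\in\Z_p$ and integers $j\ge0$, $0\le t\le p$, the functional equation of $\G$ gives
\begin{equation}\label{eq:descent}
(\xi+p\ell)_{pj+t}=(-1)^{pj+t}\,\frac{\G(\xi+p\ell+pj+t)}{\G(\xi+p\ell)}\;p^{j+\epsilon}(\xi^*+\ell)_{j+\epsilon},
\end{equation}
where $\epsilon=1$ if $\langle-\xi\rangle<t$, and $\epsilon=0$ otherwise.

\subsection{From terminating sums to congruences}

Fix $\alpha$ and $q$ as in \eqref{eq:dash}, a unit $z\in\Z_p$, and numbers $\beta_1,\ldots,\beta_d\in\{1,\alpha\}$. Let $\ell_1,\ldots,\ell_d$ and $\ell'_1,\ldots,\ell'_d$ be linear forms in $\y$, and let $P(k,\y)$, $P^*(k,\y)$ be polynomials, all over $\Z_p$. Put $u_i=\alpha^*+\ell_i$ and $v_i=\beta_i^*+\ell_i'$. We want to compare the sums
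$$
S(n;\y)=\sum_{k=0}^nP(k,q\y)z^k\prod_{i=1}^d\frac{(\alpha+q\ell_i)_k}{(\beta_i+q\ell'_i)_k},\qquad
S^*(N;\y)=\sum_{k=0}^NP^*(k,\y)z^k\prod_{i=1}^d\frac{(u_i)_k}{(v_i)_k}.
$$
On the hyperplane $\{u_i=-j\}\subset\Z_p^\rho$ we have $\alpha+q\ell_i=-(qj+m)$, so both series terminate there.

We say that the index $i$ is \emph{linked to} $i'$ if $\ell_i$ and $\ell_{i'}$ are linearly independent modulo $p$ and, for all integers $0\le j\le l$, the polynomial $\prod_s(v_s+j)_{l-j}$ does not vanish identically on $\{u_i=-j,\ u_{i'}=-l\}$.

\begin{theorem}\label{th:interpolation}
Let $\delta\le d$ be the degree of $P^*$ in $\y$. Assume the following.
\begin{itemize}
\item[\rm(a)] There is a point of $\Z_p^\rho$ at which all the $\ell_i$ are units. Any two of the $\ell_i$ are either non-proportional or opposite.
\item[\rm(b)] From every index $i\ne1$ there is a chain of indices, each linked to the next, which ends at $1$.
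\item[\rm(c)] There is $\lambda\in p^\delta\OO_{d-\delta}$ such that, for every $j\ge0$, the equality $S(qj+m;\y)=\lambda(\y)S^*(j;\y)$ holds on a dense subset of $\{u_1=-j\}$.
\end{itemize}
Then for every $N\ge0$
\begin{equation}\label{eq:general}
S(qN+m;0)\equiv\lambda(0)S^*(N;0)\quad\Big(\mathrm{mod}\ \frac{p^d(\alpha^*)_{N+1}^d}{(\beta_1^*)_N\cdots(\beta_d^*)_N}\Big).
\end{equation}
In particular, this congruence holds modulo $p^d(N+\alpha^*)^d$.
\end{theorem}

\begin{proof}
Define
$$
\Phi_N(\y)=(v_1)_N\cdots(v_d)_N\,\big[S(qN+m;\y)-\lambda(\y)S^*(N;\y)\big].
$$

\emph{Step 1: the degree.} Let $k\le qN+m$. For $\xi\in\{1,\alpha\}$, let $k_\xi$ be the number of $0\le t<k$ with $q\mid\xi+t$. Then $k_1\le k_\alpha\le\min(k_1+1,N)$. For a linear form $\ell$ we can write
$$
(\xi+q\ell)_k=\pi_\xi\,(\xi^*+\ell)_{k_\xi}\prod_{q\nmid\xi+t}\Big(1+\frac{q\ell}{\xi+t}\Big),\qquad
\pi_\xi=q^{k_\xi}\prod_{q\nmid\xi+t}(\xi+t).
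$$
The product over $t$ in the first formula is a unit of $\OO_\infty$. The valuation of $\pi_\xi$ is the sum, over $1<p^s\le q$, of the number of $0\le t<k$ with $p^s\mid\xi+t$. Each of these numbers is at least $\lfloor k/p^s\rfloor$, with equality for $\xi=1$. Hence $\ord(\pi_\alpha/\pi_\beta)\ge k_\alpha-k_\beta$ for $\beta=\beta_i$, and
\begin{equation}\label{eq:term}
(v_i)_N\frac{(\alpha+q\ell_i)_k}{(\beta+q\ell'_i)_k}=\frac{\pi_\alpha}{\pi_\beta}\,(u_i)_{k_\alpha}(v_i+k_\beta)_{N-k_\beta}\,E,\qquad E\in\OO_\infty.
\end{equation}
If $k_\alpha=k_\beta+1$, we move one linear factor, together with one factor $p$, into $E$. So \eqref{eq:term} is always the product of a polynomial over $\Z_p$ of degree at most $N$ and an element of $\OO_\infty$. Also $P(k,q\y)\in\OO_\infty$. On the other hand, $\prod_i(v_i)_N\cdot S^*(N;\y)$ is a polynomial over $\Z_p$ of degree at most $dN+\delta$, and the coefficients of $\lambda$ of degree at least $d-\delta$ are divisible by $p^d$. We conclude that $\Phi_N\in\Z_p\langle\y\rangle$, and that \emph{all its coefficients of degree at least $d(N+1)$ are divisible by $p^d$}.

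\emph{Step 2: the nodes.} Suppose that $u_i(\y)=-j$ and $N\ge j$. If $k>qj+m$, then $k_\alpha>j$ and \eqref{eq:term} vanishes. The terms of $\prod_s(v_s)_N\cdot S^*$ with $k>j$ vanish as well. Therefore
\begin{equation}\label{eq:stable}
\Phi_N=\Phi_j\prod_s(v_s+j)_{N-j}\qquad\text{on }\{u_i=-j\}.
\end{equation}
Call $i$ \emph{good} if $\Phi_j=0$ on $\{u_i=-j\}$ for every $j\ge0$. The index $1$ is good by (c) and continuity. Let $i$ be linked to a good index $i'$. For $l\ge j$ we have $\Phi_l=0$ on the set $Y_l=\{u_i=-j,\ u_{i'}=-l\}$. By \eqref{eq:stable}, $\Phi_j$ vanishes on a dense subset of $Y_l$, and hence on all of $Y_l$. Since $\ell_i$ and $\ell_{i'}$ are independent modulo $p$, the union of the $Y_l$ is dense in $\{u_i=-j\}$. So $i$ is good, and by (b) all indices are good. Using \eqref{eq:stable} again, we see that $\Phi_N$ vanishes on all the hyperplanes $\{u_i=-j\}$ with $1\le i\le d$ and $0\le j\le N$.

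\emph{Step 3: interpolation.} Take $\y_0\in\Z_p^\rho$ at which all the $\ell_i$ are units. The series $\Phi_N(w\y_0)$ vanishes at the $d(N+1)$ points
$$
w_{ij}=-\frac{\alpha^*+j}{\ell_i(\y_0)}\in\Z_p,\qquad1\le i\le d,\quad0\le j\le N.
$$
Nodes which belong to opposite forms are distinct because $\alpha^*>0$. A coincidence of nodes which belong to non-proportional forms is a nontrivial linear condition on $\y_0$. We avoid these finitely many conditions by moving $\y_0$ within its class modulo $p$. Lemma~\ref{lm:interpolation} now shows that $p^d(\alpha^*)_{N+1}^d$ divides $\Phi_N(0)$, which is \eqref{eq:general}. The last assertion holds because $(\alpha^*)_N/N!\in\Z_p$.
\end{proof}

\section{Swisher's supercongruences}

The main result compares a sum with a sum about $p$ times shorter. Except in part (v), the cut-off of the shorter sum is arbitrary. We write $\gamma=\G(1/4)^4$.

\begin{theorem}\label{th:main}
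Let $p\ge5$ be a prime and let $N\ge0$.

{\rm(i)} Let $\alpha+m=p\alpha^*$ as in \eqref{eq:dash}, and let $n=pN+m$. Put $\kappa=1$ if $2m<p$, and $\kappa=p(1-2\alpha^*)$ if $2m>p$. Then
\begin{align*}
B_\alpha(n)&\equiv(-1)^mp\,B_{\alpha^*}(N)\pmod{(n+\alpha)^3},\\
C_\alpha(n)&\equiv(-1)^{m+1}p\,\kappa\,\G(\alpha)^2\G(1-2\alpha)\,C_{\alpha^*}(N)\pmod{(n+\alpha)^4}.
\end{align*}

{\rm(ii)} Let $2n+1=p(2N+1)$. The following congruences hold modulo $(2n+1)^3$ in the left column, and modulo $(2n+1)^5$ in the right column, where we assume $p>5$:
\begin{align*}
H(n)&\equiv-\gamma H(N), & A(n)&\equiv-p\gamma A(N) &&\text{if }p\equiv1\pmod4,\\
H(n)&\equiv-\frac{p^2\gamma}{16}\tilde H(N), & A(n)&\equiv-\frac{p^3\gamma}{16}\tilde A(N) &&\text{if }p\equiv3\pmod4,\\
\tilde H(n)&\equiv-\frac{16}{\gamma}H(N), & \tilde A(n)&\equiv-\frac{16p}{\gamma}A(N) &&\text{if }p\equiv3\pmod4.
\end{align*}

{\rm(iii)} If $3n+1=p(3N+1)$, then $D(n)\equiv-p\,\G(1/3)^9D(N)\pmod{(3n+1)^6}$. If $p\equiv2\pmod3$ and $3n+1=p^2(3N+1)$, then $D(n)\equiv-p^5D(N)\pmod{p^6(3N+1)^6}$.

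{\rm(iv)} If $2n+1=p(2N+1)$, then $J(n)\equiv(-1)^{(p-1)/2}p\,J(N)\pmod{(2n+1)^4}$.

{\rm(v)} If $2n+1=p(2N+1)=p^r$, then $K(n)\equiv(-1)^{(p-1)/2}p\,K(N)\pmod{p^{4r}}$.
\end{theorem}

\remark For $p=7$ we have $A(3)=7^3\cdot2665/2^{20}$ and $\tilde A(3)=-7\cdot237875/2^{20}$. Their product is congruent to $7^4$ modulo $7^6$, as part (ii) requires. For $p=5$ a direct calculation confirms that $D(8)\equiv-5^5\pmod{5^6}$.

\smallskip

The proof needs three lemmas. The first two supply the terminating sums, and the third reduces $K$ to $J$. For well-poised series we use the notation
$$
W_z(b_1,\ldots,b_s\mid P)=\sum_{k\ge0}P(k)z^k\frac{(a)_k}{k!}\prod_{i=1}^s\frac{(b_i)_k}{(1+a-b_i)_k}.
$$

\begin{lemma}\label{lm:wellpoised}
Let $c=-j$, where $j\ge0$ is an integer. Put $\Omega=(a)_{j+1}/(1+a-b)_j$ and $\Omega'=(a)_{j+1}/(a+c)_j$. The following are identities of rational functions:
\begin{align}
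W_{-1}(b,c\mid2k+a)&=\Omega,\label{eq:B}\\
W_1(b,c,e\mid2k+a)&=\Omega V, & V&=\frac{(1+a-b-e)_j}{(1+a-e)_j},\label{eq:C}\\
W_1(b,c\mid1)&=\Omega X, & X&=\frac{(1+a/2-b)_j}{2(a/2)_{j+1}},\label{eq:H}\\
W_1(b,c\mid2k+a)&=\Omega\tilde X, & \tilde X&=\frac{((1+a)/2-b)_j}{((1+a)/2)_j},\label{eq:Ht}\\
W_{-1}(b,1-b,c,1-c\mid2k+a)&=\Omega'Y, & Y&=\frac1{4^{j+1}}\prod_\mu\frac{(\mu)_{j+1}}{(\mu/2)_{j+1}},\label{eq:A}\\
W_{-1}(b,1-b,c,1-c\mid(2k+a)Q)&=\Omega'\tilde Y, & \tilde Y&=\frac1{4^j}\prod_\mu\frac{(\mu)_{j+1}}{((\mu+1)/2)_j}.\label{eq:At}
\end{align}
Here $\mu$ takes the two values $a+b+c-1$ and $a-b+c$, and
$$
Q(k)=2k(k+a)+a(a-1)+b(1-b)+c(1-c).
$$
Moreover, if $b+c+e+f+g=1+2a$, then
\begin{equation}\label{eq:D}
W_1(b,c,e,f,g\mid2k+a)=\frac{(a)_{j+1}(1+a-b-e)_j(1+a-b-f)_j(1+a-e-f)_j}{(1+a-b)_j(1+a-e)_j(1+a-f)_j(1+a-b-e-f)_j}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:D} is Dougall's theorem \cite[Theorem~3.5.1]{AAR}. Letting $f\to\infty$ gives \eqref{eq:C}, and then $e\to\infty$ gives \eqref{eq:B}. The choices $e=a/2$ and $e=(1+a)/2$ in \eqref{eq:C} give Dixon's sum \eqref{eq:H} and formula \eqref{eq:Ht}.

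Put $s=a+b$ and $s'=1+a-b$. Whipple's transformation \cite[4.4(2)]{Bailey}, followed by Whipple's summation \cite[3.4(1)]{Bailey}, expresses the left side of \eqref{eq:A} as
$$
\Omega'\;{}_3F_2\!\left(\begin{matrix}c,1-c,a\\s,s'\end{matrix}\,\bigg\vert\,1\right)
=\Omega'\,\frac{\pi2^{1-2a}\Gamma(s)\Gamma(s')}{\Gamma(\frac{s-j}2)\Gamma(\frac{s+j+1}2)\Gamma(\frac{s'-j}2)\Gamma(\frac{s'+j+1}2)}.
$$
By the duplication formula, the last fraction equals $Y$.

To prove the perturbed formula \eqref{eq:At}, put $l=j+1$. Let $T_k$ be the $k$-th term of the series $W_{-1}(b,1-b,-l,1+l\mid1)$. The corresponding term for $c=-j$ is $\frac{a-l}{a+l}\theta_kT_k$, where
$$
\theta_k=\frac{(l-k)(a+l+k)}{(l+k)(a-l+k)}.
$$
With $G(k)=2k(k+s-1)(k+s'-1)(k+a+l)T_k/(k+l)$ we have
$$
(2k+a)\big[Q(k)\theta_k-(s+j)(s'+j)\big]T_k=G(k+1)-G(k).
$$
Indeed, after clearing denominators this is the polynomial identity
\begin{multline*}
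(2k+a)\big[Q(k)(k-l)(k+a+l)+(s+j)(s'+j)(k+l)(k+a-l)\big]\\
=2(k+a)(k+b)(k+1-b)(k^2-l^2)+2k(k+s-1)(k+s'-1)\big((k+a)^2-l^2\big).
\end{multline*}
Sum over $0\le k\le l$. We find that the left side of \eqref{eq:At} equals $(a-l)(s+j)(s'+j)/(a+l)$ times the sum \eqref{eq:A} with $l$ in place of $j$. This product simplifies to $\Omega'\tilde Y$.
\end{proof}

The next formula is a limiting case of a quadratic summation of Gessel and Stanton \cite{GS}. We include a short verification.

\begin{lemma}\label{lm:GS}
For $c=-j$,
\begin{equation}\label{eq:J}
\sum_{k=0}^j\frac{(3k+a)(a)_k(b)_k(1-b)_k(c)_k}{4^kk!\,(1+\frac{a-b}2)_k(\frac{1+a+b}2)_k(1+a-2c)_k}
=\frac{(a)_{2j+1}}{4^j(1+\frac{a-b}2)_j(\frac{1+a+b}2)_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_j(k)$ be the $k$-th term divided by the right side. Put $l=j+1$, $M=a+2l$, $\omega=b(1-b)$ and $\Delta=l\,[M(M-1)+\omega]$. Then $F_j(k)=F_l(k)(l-k)(M+k)(M+k-1)/\Delta$. Set
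$$
G(k)=\frac{k(M+k)[(a+2k)(a+2k-1)+\omega]}{(3k+a)\Delta}\,F_l(k).
$$
The relation $F_l(k)-F_j(k)=G(k)-G(k+1)$ reduces to the polynomial identity
\begin{multline*}
(3k+a)\big[\Delta-(l-k)(M+k)(M+k-1)\big]\\
=k(M+k)[(a+2k)(a+2k-1)+\omega]-(k+a)(k-l)(k^2+k+\omega).
\end{multline*}
Hence $\sum_kF_j(k)$ does not depend on $j$. It equals $1$ for $j=0$.
\end{proof}

\remark At $a=b=c=1/2$ the factors $(c)_k$ and $(1+a-2c)_k$ in \eqref{eq:J} cancel. They nevertheless contribute $N+1$ nodes and only $N$ poles to the proof of Theorem~\ref{th:interpolation}. This is why the modulus for $J$ is a fourth power and not a cube.

\smallskip

The proof of the third lemma starts from a WZ pair, as do the arguments in \cite{Zudilin,OZ}.

\begin{lemma}\label{lm:K}
Let $R(n)=K(n)-4J(n)$. If $2n+1=p(2N+1)=p^r$, then
$$
R(n)\equiv(-1)^{(p-1)/2}p\,R(N)\pmod{p^{4r}}.
$$
\end{lemma}

\begin{proof}
Put
$$
\tau(n,k)=\frac{h_n^3\,(1/2)_k^2}{4^n(n+1)_k^2},\qquad
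F(n,k)=\frac{(2n+1)^3\tau(n,k)}{(n+k+1)^2}=\frac{16\,(1/2)_{n+1}^4(1/2)_k^2}{(2n+1)!\,(n+k+1)!^2},
$$
and $G(n,k)=4(6n+4k+1)\tau(n,k)$. For $n\ge1$ we have $F(n-1,k)=32n\,\tau(n,k)$. It follows that
$$
F(n,k)-F(n-1,k)=G(n,k+1)-G(n,k),
$$
since this amounts to $x^3-y^2(3x+2y)=(x+y)^2(x-2y)$ with $x=2n+1$ and $y=2k+1$. Also $G(n,0)=4(6n+1)4^{-n}h_n^3$ and $F(n,n)+G(n,n)=(42n+5)64^{-n}h_n^3$. Induction on $n$ gives
\begin{equation}\label{eq:R}
R(n)=\sum_{k=0}^nF(n,k).
\end{equation}
Now let $2n+1=p^r$. Then
\begin{equation}\label{eq:Fnk}
F(n,k)=\frac{4^{1-n}h_n^3\,p^{3r}\,U_k}{(2k+1+p^r)^2},\qquad U_k=\prod_{0\le i<k}\Big(1+\frac{p^r}{2i+1}\Big)^{-2}.
\end{equation}
For $i<n$ we have $s_i:=\ord(2i+1)<r$. So the $U_k$ with $k\le n$ are units, and $U_{i+1}\equiv U_i\pmod{p^{r-s_i}}$.

Consider first the terms of \eqref{eq:R} with $p\nmid2k+1$. Let $\Sigma_i$ be the sum of $(2k+1)^{-2}$ over such $k\le i$. We claim that $\Sigma_i\equiv0\pmod{p^{s_i}}$ for $i\le n$, where $s_n=r$. The reflection $t\mapsto2i+1-t$ shows that $2\Sigma_i$ is congruent to the sum of $t^{-2}$ over all $0<t<2i+1$ prime to $p$. The latter sum vanishes modulo $p^{s_i}$, as one sees by replacing $t$ with $2t$ and using $p\ge5$. Summation by parts now gives
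$$
\sum_{\substack{k\le n\\p\nmid2k+1}}\frac{U_k}{(2k+1)^2}=U_n\Sigma_n-\sum_{i<n}\Sigma_i(U_{i+1}-U_i)\equiv0\pmod{p^r}.
$$
By \eqref{eq:Fnk}, these terms contribute a multiple of $p^{4r}$ to $R(n)$.

The remaining terms have $k=pj+(p-1)/2$ with $0\le j\le N$. Put $x=j+1/2$ and $\eta=N+1/2$, so that $x$ divides $\eta$ in $\Z_p$. Applying \eqref{eq:descent} to the factorial form of $F$, we get
$$
\frac{F(n,k)}{F(N,j)}=\frac{-p\,\G(p\eta)^4\G(px)^2}{\G(1/2)^6\G(2p\eta)\G(px+p\eta)^2}=(-1)^{(p-1)/2}p\,e^\Lambda,
$$
where $\Lambda=4L_0(\eta)+2L_0(x)-L_0(2\eta)-2L_0(x+\eta)$. The linear terms in $\Lambda$ cancel. By Lemma~\ref{lm:gamma}, $L_0$ has no quadratic term, and its higher coefficients are divisible by $p^3$. Hence $\Lambda\in p^3\eta x^2\Z_p$. Formula \eqref{eq:Fnk}, with $r-1$ in place of $r$, shows that $F(N,j)\in\eta^3x^{-2}\Z_p$. Thus $F(n,k)\equiv(-1)^{(p-1)/2}pF(N,j)$ modulo $p^4\eta^4$, that is, modulo $p^{4r}$. Summing over $j$ completes the proof.
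\end{proof}

\emph{Proof of Theorem~\ref{th:main}.} Part (v) follows from part (iv) and Lemma~\ref{lm:K}. For the other parts we apply Theorem~\ref{th:interpolation} to the series \eqref{eq:B}--\eqref{eq:J}. We take $\alpha$ arbitrary in \eqref{eq:B} and \eqref{eq:C}, $\alpha=1/3$ in \eqref{eq:D}, and $\alpha=1/2$ in the other cases. In $S^*$ the free parameters have the values
$$
a=\alpha^*+y_a,\quad b=\alpha^*+y_b,\quad c=\alpha^*+y_c,\quad\ldots,
$$
and in $S$ they have the values $\hat a=\alpha+qy_a$, $\hat b=\alpha+qy_b$, $\hat c=\alpha+qy_c,\ldots$. In \eqref{eq:D} the parameter $g$ is determined by the balancing condition. We let $u_1=c$. All the $\beta_i$ are equal to $1$, except that $\beta_i=1/2$ for the lower parameter $1+a-2c$ in \eqref{eq:J}.

Condition (a) holds at $\y=(1,\ldots,1)$, where the forms $\ell_i$ take the values $\pm1$ and $-2$. For (b), we claim that every other upper parameter is linked to $c$, except for $1-c$ in \eqref{eq:A} and \eqref{eq:At}, which is linked to $b$. Independence modulo $p$ is clear. Every lower parameter other than $1$ involves $a$. So a lower parameter $v\ne1$ can be constant on the set in the definition of a link only when that set is $\{a=-j,\ c=-l\}$. In that case $v$ is $1+a-c$, $a+c$ or $1+a-2c$. Then $v+j$ is $1+l$, $-l$ or $1+2l$, and $(v+j)_{l-j}\ne0$. This proves the claim.

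It remains to verify (c) and to find $\lambda(0)$. Let $q=p$ and $c=-j$, so that $\hat c=-\hat\jmath$ with $\hat\jmath=pj+m$. For a closed form $Z$, let $\hat Z$ be its value at the parameters with hats. We write $Z\to CZ'$ if
$$
\hat Z=CE(\y)Z'\quad\text{for all }j\ge0,\qquad\text{where }E\in\OO_{p-2}\text{ is independent of }j\text{ and }E(0)=1.
$$
Such relations are obtained by applying \eqref{eq:descent} to each Pochhammer symbol. The factors $(-1)^{\hat\jmath}$ and $p^j$ cancel in every case. In the arguments of $\G$ we replace $\hat\jmath$ by $-\hat c=-\alpha-py_c$, after which Lemma~\ref{lm:gamma} applies. Thus a symbol of length $\hat\jmath+t$, $t\in\{0,1\}$, with base $\xi$ at $\y=0$ contributes the factor
$$
(-1)^tp^\epsilon\,\G(\xi+t-\alpha)/\G(\xi)
$$
to $C$ and becomes a symbol of length $j+\epsilon$ with base $\xi^*$ at $\y=0$. Here $\epsilon=1$ exactly when $\langle-\xi\rangle<m+t$. When $\alpha=1/2$, the factor $4^{j-\hat\jmath}=(2^{p-1})^{2y_c}$ is absorbed into $E$. We simplify the constants by \eqref{eq:reflection}.

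\emph{Part} (i). The numerator of $\Omega$ has $\xi=\alpha$ and $\epsilon=1$. Its denominator has $\xi=1$ and $\epsilon=0$. The same is true for $\Omega'$ when $\alpha=1/2$. Hence
\begin{equation}\label{eq:Omega}
\Omega\to(-1)^mp\,\Omega,\qquad\Omega'\to(-1)^mp\,\Omega'.
\end{equation}
The numerator of $V$ has $\xi=1-\alpha$ and $\langle-\xi\rangle=p-1-m$. So $\epsilon=1$ exactly when $2m>p$, and
$$
V\to-\G(\alpha)^2\G(1-2\alpha)\,[p(1+a-b-c-e)]^\epsilon\,V.
$$
At $\y=0$ the expression in brackets is $p(1-2\alpha^*)$. This gives the constants in (i).

\emph{Part} (ii). For $p\equiv1\pmod4$ we have $\langle-1/4\rangle=(p-1)/4<m$ and $\langle-3/4\rangle=3(p-1)/4>m$. Both $1/4$ and $3/4$ are fixed by $*$, and $\G(1/2)^2=-1$. We obtain
$$
X\to-\frac\gamma p\,X,\qquad Y\to-\gamma Y.
$$
For $p\equiv3\pmod4$ we have $\langle-1/4\rangle=(3p-1)/4>m$ and $\langle-3/4\rangle=(p-3)/4<m$. Now $*$ interchanges $1/4$ and $3/4$, and $\G(1/2)^2=1$. Using $\G(-1/4)=4\G(3/4)$, we obtain
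$$
X\to-\frac{p\gamma}2\Big(\frac{1+a}2-b-c\Big)\tilde X,\qquad
\tilde X\to\frac8{p\gamma}X,\qquad
Y\to\frac{p^2\gamma}4\tilde Y,\qquad
\tilde Y\to\frac4\gamma Y.
$$
At $\y=0$ the linear factor equals $-1/4$, and the truncations of \eqref{eq:H}, \eqref{eq:Ht}, \eqref{eq:A} and \eqref{eq:At} are $H$, $\tilde H/2$, $A/2$ and $\tilde A/8$. Multiplying by \eqref{eq:Omega} gives the six constants in (ii).

\emph{Part} (iii). Let $Z$ be the right side of \eqref{eq:D}. If we record only the bases at $\y=0$, it has the shape
$$
\frac{(1/3)_{j+1}(2/3)_j^3}{(1)_j^3(1/3)_j}.
$$
For $p\equiv1\pmod3$, only the first symbol has $\epsilon=1$. Hence $Z\to CZ$ with $C=-p\,\G(1/3)^3/\G(2/3)^6=-p\,\G(1/3)^9$. For $p\equiv2\pmod3$ we take $q=p^2$ and apply \eqref{eq:descent} twice. In the first pass all four symbols of the numerator have $\epsilon=1$. This produces the constant $-p^4\G(1/3)^9$ and the shape
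$$
\frac{(2/3)_{j+1}(1/3)_{j+1}^3}{(1)_j^3(2/3)_j}.
$$
In the second pass only the first symbol has $\epsilon=1$. This produces the constant $p\,\G(2/3)^9$ and restores $Z$. Since $\G(1/3)\G(2/3)=1$ for these primes, $Z\to-p^5Z$.

\emph{Part} (iv). Let $Z$ be the right side of \eqref{eq:J}. Since $2\hat\jmath+1=p(2j+1)$, its numerator contributes $-p$ to the constant. Each of the two symbols in its denominator contributes $\G(1/2)/\G(1)$. Hence $Z\to(-1)^{(p-1)/2}p\,Z$.

Finally, we check that $\lambda\in p^\delta\OO_{d-\delta}$. In the table, each column gives the series used for $S^*$ and a set containing $\lambda$.
$$
\begin{array}{c|cccccccc}
S^* & \eqref{eq:B} & \eqref{eq:C},\ \eqref{eq:J} & \eqref{eq:H} & \eqref{eq:Ht} & \eqref{eq:A} & \eqref{eq:At} & \eqref{eq:D},\ q=p & \eqref{eq:D},\ q=p^2\\\hline
d & 3&4&3&3&5&5&6&6\\
\delta & 1&1&0&1&1&3&1&1\\
\lambda & p\OO_{p-2} & p\OO_{p-2} & \OO_{p-2} & p\OO_{p-2} & p\OO_{p-2} & p^3\OO_{p-2} & p\OO_{p-2} & p^5\OO_{p-2}
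\end{array}
$$
We have $p\ge7$ in the column \eqref{eq:A} by assumption, and in the column \eqref{eq:D}, $q=p$, because $p\equiv1\pmod3$ there. So $p-2\ge d-\delta$ in all columns but the last. In the last column, $p^5\OO_3\subset p\OO_5$. Theorem~\ref{th:interpolation} applies, and its modulus $p^d(N+\alpha^*)^d$ is the stated one up to a unit. \hfill$\square$

\medskip

We now specialize to Swisher's cut-offs. For each series $S$, let $t$ be the denominator of the corresponding $\alpha$, and put $S_r=S((p^r-1)/t)$.

\begin{corollary}\label{cr:Swisher}
Let $p\ge5$, and let $p>5$ in {\rm(A.3)}. The congruences in the following table hold. In the rows with $S_{r-1}$ we take $r\ge1$. In the rows with $S_{r-2}$ we take $r\ge2$, with $r$ even if $t>2$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
\text{label} & S & \text{primes} & S_r\equiv & \text{modulus}\\\hline
\mathrm{(A.3)} & A & p\equiv1\ (4) & -p\gamma S_{r-1} & p^{5r}\\
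 & & p\equiv3\ (4) & p^4S_{r-2} & p^{5r-2}\\
\mathrm{(C.3)} & C_{1/2} & \text{all} & pS_{r-1} & p^{4r}\\
\mathrm{(D.3)} & D & p\equiv1\ (3) & -p\,\G(1/3)^9S_{r-1} & p^{6r}\\
 & & p\equiv2\ (3) & -p^5S_{r-2} & p^{6r-6}\\
\mathrm{(G.3)} & C_{1/4} & p\equiv1\ (4) & (-1)^{(p+3)/4}p\,\G(1/2)\G(1/4)^2S_{r-1} & p^{4r}\\
 & & p\equiv3\ (4) & -p^3S_{r-2} & p^{4r-2}\\
\mathrm{(H.3)} & H & p\equiv1\ (4) & -\gamma S_{r-1} & p^{3r}\\
 & & p\equiv3\ (4) & p^2S_{r-2} & p^{3r-1}\\
\mathrm{(J.3),\ (K.3)} & J,\ K & \text{all} & (-1)^{(p-1)/2}pS_{r-1} & p^{4r}\\
\mathrm{(B.3),\ (E.3),\ (F.3)} & B_{1/t},\ t=2,3,4 & p\equiv1\ (t) & (-1)^{(p-1)/t}pS_{r-1} & p^{3r}\\
 & & p\equiv-1\ (t) & p^2S_{r-2} & p^{3r-2}
\end{array}
$$
\end{corollary}

\begin{proof}
The rows with $S_{r-1}$ and the second row of (D.3) are special cases of Theorem~\ref{th:main}. The other rows follow from two applications of the theorem. The error in the second application is a multiple of $p^{d(r-1)}$, and it gets multiplied by the constant of the first. That constant has valuation $3$ for $A$, $2$ for $C_{1/4}$ and $H$, and $1$ for $B_{1/t}$. This gives the moduli.

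For $A$ and $H$, the products of the two constants are visibly $p^4$ and $p^2$. For $B_{1/t}$ and $C_{1/4}$ we have $\alpha^*=1-\alpha$, so the two values of $m$ add up to $p-1$ and the signs cancel. The product is then $p^2$ for $B_{1/t}$. For $C_{1/4}$ it is
$$
-\tfrac12p^3\,\G(1/2)\G(-1/2)\,\G(1/4)^2\G(3/4)^2=-p^3\G(1/2)^2=-p^3.\qedhere
$$
\end{proof}

\remark For $p\equiv2\pmod3$, Swisher's prediction in (D.3) has a much smaller modulus, and we have recorded the sharper form. It implies by induction that $\ord D((p^r-1)/3)=5r/2$ for all even $r$. The last two rows of the table overlap with \cite{GZ} and are included for completeness.

\smallskip

The same congruences hold for sums over complete blocks of length $p$.

\begin{corollary}\label{cr:blocks}
The congruences with $q=p$ in parts {\rm(i)--(iii)} of Theorem~\ref{th:main} remain true if $n$ and $N$ are replaced by $pM-1$ and $M-1$, where $M\ge1$, and the modulus is replaced by $(pM)^d$. Here $d=3$ for $B_\alpha$, $H$, $\tilde H$, $d=4$ for $C_\alpha$, $d=5$ for $A$, $\tilde A$, and $d=6$ for $D$.
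\end{corollary}

\begin{proof}
Put $N=M-1$. The modulus in \eqref{eq:general} is $p^d(\alpha^*)_M^d/(M-1)!^d=(pM)^dh_M(\alpha^*)^d$. By \eqref{eq:descent}, this number also divides $h_k(\alpha)^d$ for $pN+m<k<pM$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:interpolation} needs only one terminating summation formula. It raises the exponent of the modulus by $r$ for each upper parameter, even for a parameter which cancels from the unperturbed series. It does not cover the whole of Swisher's list. We have not considered her entries (I.3), (L.3) and (M.3), nor her auxiliary statements about cut-offs which are not of the form $(p^r-1)/t$. We have also excluded the prime $3$ throughout, and the prime $5$ from (A.3). The following questions seem natural.

\begin{enumerate}
\item The series $\sum h_k^4$ in (M.3) is governed by a modular form of weight four, and we know no summation formula behind it. Can Theorem~\ref{th:interpolation} be extended to families whose terminating sums satisfy a recurrence of order two?

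\item For $p\equiv2\pmod3$ we treated $D$ in a single step with $q=p^2$. A suitable polynomial perturbation of Dougall's sum at $\alpha=2/3$ should play the role that $\tilde A$ plays for $A$. Does it raise the modulus $p^{6r-6}$ to $p^{6r-2}$?

\item The proof of Lemma~\ref{lm:K} uses the assumption that $2n+1$ is a power of $p$. Is there a terminating summation with four upper parameters which gives part (v) of Theorem~\ref{th:main} for every $N$?
\end{enumerate}

The polynomially perturbed versions of Dougall's and Whipple's formulas collected in \cite{Karp} provide many further terminating sums to which the method could be applied.

\end{document}
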